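\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\emptyg}[1]{\overline{K}_{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Short Proofs for State Transfer in Coronas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackelsberg, Brehm, Chan, Mundinger and Tamon proved that broad families of corona products have no
perfect state transfer, while barbells, hairy cliques and thorny graphs supply families with pretty
good state transfer. We give short, self-contained proofs of these results at full strength.
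The negative results follow from the invariance of a shifted eigenvalue support under
$x \mapsto -m/x$. Each positive result follows by writing down a $\Q$-linear map which takes the place
of time. Neither the eigenprojectors of a corona nor the spectral characterizations of periodicity
and perfect state transfer are needed.
\end{abstract}

\section{Introduction}

A graph with adjacency matrix $A$ carries the quantum walk $U(t) = e^{-itA}$ of Farhi and Gutmann
\cite{fg98}. Since the work of Bose \cite{b03} and Christandl \textit{et al.}\ \cite{cdel04} on spin
networks, a basic question has been whether this walk can move a state from one vertex to another.
Exact transfer, called perfect, seldom occurs (see Godsil \cite{g12}). Transfer with arbitrarily
small error, called pretty good, was found in paths by Godsil \textit{et al.}\ \cite{gkss12} and in
double stars by Fan and Godsil \cite{fg13}. Both works rely on Kronecker's approximation theorem.

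Ackelsberg \textit{et al.}\ \cite{abcmt} extended the study of double stars to the corona product
$G \circ H$ of Frucht and Harary \cite{fh70}. Their main result has a negative half and a positive
half, each spread over several theorems. We prove both halves, including all the new results
announced in their introduction.\footnote{Statements and numbering refer to the arXiv version of
\cite{abcmt}. The journal version has a corrigendum from 2020, which we have not seen.}

The negative half concerns a connected graph $G$ on at least two vertices. It says that
$G \circ K_m$ has no periodic vertex, and that $G \circ \emptyg{m}$ has no perfect state transfer if
$m$ is one or a prime. The original proof computes the eigenprojectors of the corona, invokes Godsil's
classification of periodic vertices by quadratic integers \cite{g12}, and then studies differences of
squares. Later work on other coronas, such as that of Wang and Liu \cite{wl22}, takes the same route.
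We replace it by the identity
\[
\frac{(-m/x) - (-m/y)}{x-y} = \frac{m}{xy}.
\]
If $x$ and $y$ are suitably shifted eigenvalues in the support of a periodic vertex, the left side
is rational. It follows that $x^2$ is an integer, and both theorems are then close at hand.

The positive half gives pretty good state transfer in the barbells $K_2 \circ K_m$, in two families
of the form $G \circ \emptyg{2}$, and in thorny graphs $G \circ K_1$. In \cite{abcmt} one derives
trigonometric formulas for entries of $U(t)$ and solves a separate approximation problem for each
family, with further cases when the square roots involved are rationally dependent. The thorny graphs
also use Coutinho's characterization of perfect state transfer \cite{c14}. Song \cite{s22} adapts this
method to neighborhood coronas. We use the same Diophantine principle, but only once, and we include
its proof. It allows us to replace multiplication by $t$ with any $\Q$-linear map on the span of the
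square roots of the positive integers. After that, every verification is an exact identity. The three
theorems of \cite{abcmt} on $G \circ \emptyg{2}$ become instances of one characterization, and the
estimates in the appendix of that paper are no longer needed.

The map in Proposition \ref{prop:transfer} is a multiple of the normalized field trace. Traces were
applied to state transfer by Kempton \textit{et al.}\ \cite{kly17}. The closest recent work is that of
Ballif \textit{et al.}\ \cite{btt26}, who use them to pass state transfer from a rescaled base graph to
a rooted product. That argument needs certain polynomials to be irreducible, which fails for a thorny
graph at the eigenvalue zero of its base. There, and for $G \circ \emptyg{2}$, we use maps which are
not traces.

\section{Preliminaries}

Graphs are simple unless we say otherwise, and eigenvectors are real. The \emph{support}
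$\supp_G(u)$ of a vertex $u$ is the set of eigenvalues of $A = A(G)$ having an eigenvector $z$ with
$z(u) \ne 0$. Suppose that $U(t)\e_u = \gamma\e_v$, where $t>0$ and $|\gamma| = 1$. If $u \neq v$, this
is \emph{perfect state transfer} between $u$ and $v$. If $u = v$, then $u$ is \emph{periodic}. Taking
inner products with eigenvectors, we see that $U(t)\e_u = \gamma\e_v$ is equivalent to
\begin{equation} \label{eq:test}
e^{-it\lambda} z(u) = \gamma z(v) \qquad \text{whenever } Az = \lambda z.
\end{equation}
There is \emph{pretty good state transfer} between $u$ and $v$ if $U(t)\e_u \to \gamma\e_v$ along some
sequence of times, that is, if \eqref{eq:test} holds in the limit. In either case it suffices to test
a spanning set of eigenvectors. Both kinds of transfer are symmetric in $u$ and $v$, since $U(t)$ is
symmetric and unitary.

The two lemmas in this section are known. We prove them so that the rest of the paper depends on no
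quoted theorem.

\begin{lem}[see \cite{g11,c14}] \label{lem:pst}
Suppose there is perfect state transfer between $u$ and $v$ at time $\tau$. Then $u$ and $v$ are
periodic and have the same support $S$, whose elements differ by integer multiples of $\pi/\tau$.
If $\pi/\tau$ is an integer, then $S \subset \Z$.
\end{lem}

\begin{proof}
By \eqref{eq:test}, either $z(u) = z(v) = 0$, or both are nonzero and $e^{-i\tau\lambda} = \pm\gamma$.
So the supports agree and $e^{-2i\tau\lambda} = \gamma^2$ on $S$, which gives the first claim.
The polynomial with simple roots $S$ records the first linear dependence among the integer vectors
$\e_u, A\e_u, A^2\e_u, \ldots$, so the sum of $S$ is rational. If the differences in $S$ are integers,
each element of $S$ is therefore a rational algebraic integer, that is, an integer.
\end{proof}

The next lemma combines Besicovitch's theorem on square roots \cite{b40} with Kronecker's theorem.
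The trace argument for the former is folklore. The mean value argument for the latter is a variant of
Bohr's (see Hardy and Wright \cite[Chapter XXIII]{hw}).

\begin{lem} \label{lem:time}
The numbers $\sqrt{c}$, for square-free $c \ge 1$, form a basis of their rational span $F$.
Given a $\Q$-linear map $\varphi : F \to \R$ and a finite set $\Theta \subset F$, there is a sequence
of times $t>0$ along which $e^{-it\theta} \to e^{-i\varphi(\theta)}$ for all $\theta \in \Theta$.
\end{lem}

\begin{proof}
Multiply a rational relation $\sum_c q_c\sqrt{c} = 0$ by one of its square roots $\sqrt{d}$, and take
the trace to $\Q$ from a number field containing them all. For $c \ne d$, the number $\sqrt{cd}$ is
irrational and has trace zero. Hence $q_d = 0$.

Now choose rationally independent $\omega_1,\ldots,\omega_r \in F$ whose integer span contains
$\Theta$, by dividing finitely many $\sqrt{c}$ by a common denominator. Put
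\[
f(t) = \prod_{j=1}^{r} \cos^2 \frac{t\omega_j - \varphi(\omega_j)}{2}.
\]
Expand $f^n$ using $\cos^{2n}(y/2) = 4^{-n}\sum_{|\ell| \le n} \binom{2n}{n+\ell} e^{i\ell y}$.
By independence, only the product of the terms with $\ell = 0$ has frequency zero. So, as
$T \to \infty$, the mean of $f^n$ on $[0,T]$ tends to
$\bigl(4^{-n}\binom{2n}{n}\bigr)^r \ge (2n+1)^{-r}$. Taking $n$th roots and letting $n \to \infty$
gives $\sup_{t>0} f(t) = 1$. Along times with $f(t) \to 1$, the required limit holds for each
$\omega_j$, and hence for their integer combinations.
\end{proof}

Thus, when the relevant eigenvalues lie in $F$, we may prove pretty good state transfer by checking
\eqref{eq:test} with $\varphi(\lambda)$ in place of $t\lambda$. The values $\varphi(\sqrt{c})$ may be
chosen freely.

\paragraph{Notation}
The letter $c$ always denotes a square-free positive integer, and $\varphi$ a $\Q$-linear map from $F$
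to $\R$. We write $\overline{G}$ for the complement of $G$, $nG$ for $n$ disjoint copies of $G$, and
$\Box$ for the Cartesian product.

\section{Corona of Graphs}

Throughout, $H$ is a $k$-regular graph on $\{1,\ldots,m\}$, where $m \ge 1$. The corona $G \circ H$
contains a copy of $G$ on the \emph{base} vertices $(v,0)$. Each $(v,0)$ is joined to every vertex of
its own copy of $H$, which occupies the \emph{pendant} vertices $(v,1),\ldots,(v,m)$. In this section,
$G$ may have loops or multiple edges.

For an eigenvalue $\lambda$ of $G$, the equation
\begin{equation} \label{eq:root}
x - \frac{m}{x} + k = \lambda
\end{equation}
has one positive and one negative root, and $x \mapsto -m/x$ exchanges them. Given a
$\lambda$-eigenvector $z$ and either root $x$, we call the vector
\[
\hat{z}(v,0) = x\,z(v), \qquad \hat{z}(v,w) = z(v) \quad (1 \le w \le m)
\]
a \emph{lift} of $z$.

\begin{prop}[Barik \textit{et al.}\ \cite{bps07}] \label{prop:lift}
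The lift $\hat{z}$ is an eigenvector of $G \circ H$ with eigenvalue $x+k$. The lifts span the space of
vectors that are constant on each copy of $H$.
\end{prop}

\begin{proof}
The sum of $\hat{z}$ over the neighbors of a pendant vertex $(v,w)$ is $(x+k)z(v)$. Over the neighbors
of $(v,0)$ it is $(\lambda x + m)z(v) = (x+k)x\,z(v)$. The second claim holds because the eigenvectors
of $G$ span and the two roots are distinct.
\end{proof}

The eigenvectors orthogonal to all lifts therefore vanish on the base. If $H = \emptyg{m}$, they are
spanned by the null vectors $\e_{(v,w)} - \e_{(v,w')}$ with $1 \le w < w' \le m$.

We write $R_v$ for the set of all roots of \eqref{eq:root} with $\lambda \in \supp_G(v)$. For each
$x \in R_v$, some lift with eigenvalue $x+k$ is nonzero at all of $(v,0),\ldots,(v,m)$.

\section{Perfect State Transfer}

\subsection{Conditions on Periodicity}

Suppose $v$ is not isolated in $G$, so that $\supp_G(v) \ne \{0\}$. Summing over an orthonormal
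eigenbasis gives $\sum \lambda z(v)^2 = A_{vv} = 0$. Hence $\supp_G(v)$ contains eigenvalues of both
signs, and $|R_v| \ge 4$.

\begin{lem} \label{lem:product}
Suppose $v$ is not isolated in $G$. If $(v,w)$ is periodic in $G \circ H$ for some $0 \le w \le m$,
then $xy \in \Z$ for all $x,y \in R_v$, equal or not.
\end{lem}

\begin{proof}
Let $t$ be a period. Applying \eqref{eq:test} to the lifts shows that $e^{-itx}$ is constant on $R_v$,
so all differences in $R_v$ lie in $(2\pi/t)\Z$. Since $R_v$ is closed under $x \mapsto -m/x$,
distinct $x,y \in R_v$ satisfy
\[
\frac{m}{xy} = \frac{(-m/x) - (-m/y)}{x-y} \in \Q.
\]
With a third element $y' \in R_v$, we also get $x^2 = (xy)(xy')/(yy') \in \Q$. All these products are
algebraic integers, since $x+k$ is an eigenvalue of $G \circ H$ for each $x \in R_v$.
\end{proof}

\subsection{Corona with the Complete Graph}

As in \cite{abcmt}, the obstruction comes from a negative eigenvalue of the base graph.

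\begin{thm}[{\cite[Theorem 4.7]{abcmt}}]
If $G$ is connected with at least two vertices and $m \ge 1$, then no vertex of $G \circ K_m$ is
periodic. In particular, $G \circ K_m$ has no perfect state transfer.
\end{thm}

\begin{proof}
For $k = m-1$, the left side of \eqref{eq:root} maps $(0,1)$ onto $(-\infty,0)$. Every vertex $v$ has a
negative eigenvalue in its support, so $R_v$ contains some $x \in (0,1)$. Then $x^2 \notin \Z$, and
Lemmas \ref{lem:product} and \ref{lem:pst} apply.
\end{proof}

\subsection{Corona with the Empty Graph}

The recognition of a star from its support, used at the end of the next proof, is taken from
\cite{abcmt}.

\begin{thm}[{\cite[Theorem 4.10]{abcmt}}]
Let $m$ be one or a prime. For every connected graph $G$ with at least two vertices, there is no
perfect state transfer in $G \circ \emptyg{m}$.
\end{thm}

\begin{proof}
Suppose $U(t)\e_a = \gamma\e_b$ for distinct vertices $a = (u,w)$ and $b = (v,w')$. Both are periodic.
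For $x \in R_u$, Lemma \ref{lem:product} shows that $x^2$ and $m^2/x^2$ are integers, so
$|x| \in \{1,\sqrt{m},m\}$. As $|R_u| \ge 4$, we have $m \ne 1$, and $R_u$ contains a nonzero integer.
The same lemma then excludes $\pm\sqrt{m}$. Arguing likewise for $v$, we obtain
\[
R_u = R_v = \{\pm 1, \pm m\}, \qquad \supp_G(u) = \supp_G(v) = \{\pm(m-1)\}.
\]

Suppose one of the two vertices is pendant, say $a = (u,1)$. For each $2 \le j \le m$, applying
\eqref{eq:test} to the null vector $\e_{(u,1)} - \e_{(u,j)}$ gives $b = (u,j)$ and $\gamma = -1$.
Thus $m=2$, and the lifts give $e^{-it} = e^{-2it} = -1$, which is absurd.

So $a$ and $b$ are base vertices. Since $A(G)^2\e_u = (m-1)^2\e_u$, every walk of length two from $u$
is closed, and $G$ is a star with center $u$ and $(m-1)^2$ edges. It also has center $v \ne u$, so
$G = K_2$ and $m = 2$. The lifts of $(1,1)$ have eigenvalues $-1$ and $2$, and one lift of $(1,-1)$ has
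eigenvalue $1$. By \eqref{eq:test}, we get $e^{it} = e^{-2it} = \gamma$ and $e^{-it} = -\gamma$.
Hence $\gamma^3 = 1$ and $\gamma^2 = -1$, a contradiction.
\end{proof}

\subsection{Multigraphs}

The star argument fails for multigraphs, and so does the theorem. Let $C_2$ be $K_2$ with its edge
doubled.

\begin{thm}[{\cite[Theorem 4.12(i)]{abcmt}}]
For every integer $r \ge 1$, the base vertices of $C_2 \circ \emptyg{4r^2-1}$ admit perfect state
transfer at time $\pi/2$.
\end{thm}

\begin{proof}
For $\sigma = \pm 1$, the eigenvector $(1,\sigma)$ of $C_2$ has eigenvalue $2\sigma$, so its lifts have
eigenvalues $x = \sigma \pm 2r$. Then $e^{-i\pi x/2} = -i(-1)^r\sigma$, which is \eqref{eq:test} with
$\gamma = -i(-1)^r$.
\end{proof}

\section{Pretty Good State Transfer}

Solving \eqref{eq:root}, we find that the two lifts of a $\lambda$-eigenvector have eigenvalues
\[
\lambda_\pm = \frac{\lambda + k \pm \sqrt{D_\lambda}}{2}, \qquad D_\lambda = (\lambda-k)^2 + 4m.
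\]
These lie in $F$ when $\lambda$ is an integer. Suppose that $S = \supp_G(u) \cup \supp_G(v)$ consists
of integers. By Lemma \ref{lem:time} and Proposition \ref{prop:lift}, there is pretty good state
transfer between $(u,0)$ and $(v,0)$ as soon as some $\varphi$ and $\gamma$ satisfy
\begin{equation} \label{eq:goal}
e^{-i\varphi(\lambda_\pm)} z(u) = \gamma z(v)
\qquad \text{whenever } \lambda \in S \text{ and } A(G)z = \lambda z.
\end{equation}

\begin{prop} \label{prop:transfer}
Let $G$ have perfect state transfer between $u$ and $v$ at time $\tau = \pi/g$, where $g$ is a positive
integer. If no $D_\lambda$ with $\lambda \in \supp_G(u)$ is a perfect square, then $G \circ H$ has
pretty good state transfer between $(u,0)$ and $(v,0)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pst}, $S = \supp_G(u) \subset \Z$. Put $\varphi(1) = 2\tau$, and
$\varphi(\sqrt{c}) = 0$ for $c>1$. Then $\varphi(\lambda_\pm) = \tau\lambda + \tau k$. Up to a constant
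phase, \eqref{eq:goal} is now \eqref{eq:test} for $G$ at time $\tau$.
\end{proof}

\subsection{Barbell Graphs}

\begin{thm}[{\cite[Theorem 5.1]{abcmt}}]
For every $m \ge 1$, the two base vertices of $K_2 \circ K_m$ admit pretty good state transfer.
\end{thm}

\begin{proof}
The graph $K_2$ has eigenvalues $\pm 1$ and perfect state transfer at time $\pi/2$. The only squares
that differ by four are $0$ and $4$, so neither $D_1 = m^2+4$ nor $D_{-1} = (m+2)^2-4$ is a square.
Apply Proposition \ref{prop:transfer}.
\end{proof}

\subsection{Hairy Cliques}

We treat all base vertices with integer support at once. Reduction modulo four also appears in
\cite{abcmt}, where it handles the rationally dependent cases one family at a time.

\begin{thm} \label{thm:hair}
Let $G$ be a graph, possibly with loops, and suppose $\supp_G(v) \subset \Z$. Then
$G \circ \emptyg{2}$ has pretty good state transfer between $(v,1)$ and $(v,2)$ if and only if
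$\supp_G(v)$ contains neither $1$ nor $-1$.
\end{thm}

\begin{proof}
In \eqref{eq:test}, the null vector $\e_{(v,1)} - \e_{(v,2)}$ requires $\gamma = -1$, and the
corresponding null vectors at other vertices of $G$ require nothing. Every lift takes equal values at
$(v,1)$ and $(v,2)$. So transfer occurs exactly when, along some sequence of times,
$e^{-it\lambda_\pm} \to -1$ for all $\lambda \in \supp_G(v)$. If $|\lambda| = 1$, then
$\{\lambda_+,\lambda_-\} = \{-\lambda, 2\lambda\}$, and this is impossible.

Otherwise no $D_\lambda = \lambda^2+8$ is a square, since only the squares $1$ and $9$ differ by eight.
For odd $\lambda$ we have $D_\lambda \equiv 1 \pmod 4$, and for even $\lambda$ we have
$D_\lambda/4 \equiv 2,3 \pmod 4$. Thus, for some odd $s$ and some $c>1$,
\[
\sqrt{D_\lambda} = s\sqrt{c} \ \text{ with } c \equiv 1, \qquad \text{or} \qquad
\sqrt{D_\lambda} = 2s\sqrt{c} \ \text{ with } c \equiv 2,3 \pmod 4.
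\]
Put $\varphi(1) = 0$. For $c>1$, put $\varphi(\sqrt{c}) = 2\pi$ if $c \equiv 1 \pmod 4$, and
$\varphi(\sqrt{c}) = \pi$ otherwise. In both cases $\varphi(\lambda_\pm) = \pm s\pi$, so
Lemma \ref{lem:time} supplies the times.
\end{proof}

Let $K_n + I$ be the complete graph with a loop at each vertex, so that all entries of its adjacency
matrix are one.

\begin{cor}[{\cite[Theorems 5.2--5.4]{abcmt}}]
Two pendant vertices with a common neighbor admit pretty good state transfer in
$(K_n + I) \circ \emptyg{2}$ for $n \ge 2$, and in $(K_n \Box K_2) \circ \emptyg{2}$ for $n \ne 1,3$.
For $n \ge 3$, no two distinct vertices of $K_n \circ \emptyg{2}$ admit pretty good state transfer.
\end{cor}

\begin{proof}
The three base graphs have spectra $\{n,0\}$, $\{n,n-2,0,-2\}$ and $\{n-1,-1\}$, and $-1$ is in the
support of every vertex of $K_n$. So Theorem \ref{thm:hair} settles pendant vertices with a common
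neighbor. For any other pair in $K_n \circ \emptyg{2}$, some automorphism fixes one vertex $a$ and moves
the other vertex $b$. The entry of the unit vector $U(t)\e_a$ at $b$ then occurs twice, so its modulus
is at most $1/\sqrt{2}$.
\end{proof}

\subsection{Thorny Graphs}

Now let $H = K_1$, so that $D_\lambda = \lambda^2+4$. For an integer $\lambda$, this is a square only
when $\lambda = 0$. If $\lambda = 2a$ is even, then $\lambda_\pm = a \pm \sqrt{a^2+1}$. Since four does
not divide $a^2+1$, we may write
\begin{equation} \label{eq:even}
\lambda_\pm = \frac{\lambda}{2} \pm s\sqrt{c},
\qquad \text{where $s$ is odd, and $c=1$ if and only if $\lambda = 0$.}
\end{equation}

\begin{thm}[{\cite[Theorems 5.5 and 5.6]{abcmt}}]
Let $G$ have perfect state transfer between $u$ and $v$ at time $\pi/g$, where $g$ is a positive
integer. If $0 \notin \supp_G(u)$ or $g = 2$, then $G \circ K_1$ has pretty good state transfer between
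$(u,0)$ and $(v,0)$.
\end{thm}

\begin{proof}
If $0 \notin \supp_G(u)$, apply Proposition \ref{prop:transfer}. Otherwise $g=2$, and by
Lemma \ref{lem:pst} the common support consists of even integers. Put $\varphi(\sqrt{c}) = \pi$ for
all $c \ge 1$. By \eqref{eq:even}, $e^{-i\varphi(\lambda_\pm)} = -e^{-i\pi\lambda/2}$. Up to sign,
\eqref{eq:goal} is now \eqref{eq:test} for $G$ at time $\pi/2$.
\end{proof}

In particular, the theorem applies to every hypercube, since these have antipodal perfect state
transfer at time $\pi/2$ \cite{cdel04}.

\begin{rem}
Different values of $s$ can accompany the same $c$ in \eqref{eq:even}, as happens for $\lambda = 2$ and
$\lambda = 14$. The approximations displayed in the proof of \cite[Theorem 5.6]{abcmt} then assign two
different targets to one square root. Defining $\varphi$ on a basis avoids this conflict.
\end{rem}

Changing the single value $\varphi(1)$ handles the cocktail party graphs, for both parities of $n$.

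\begin{thm}[{\cite[Corollary 5.7 and Theorem 5.9]{abcmt}}]
Let $n \ge 2$. If $u$ and $v$ are antipodal in $\overline{nK_2}$, then $(u,0)$ and $(v,0)$ admit pretty
good state transfer in $\overline{nK_2} \circ K_1$.
\end{thm}

\begin{proof}
The base graph has adjacency matrix $J - I - P$, where $J$ is the all-one matrix and $P$ exchanges
antipodal vertices. It acts as zero where $Pz = -z$, and as $J - 2I$, with eigenvalues $2n-2$ and $-2$,
where $Pz = z$. So all eigenvalues are even, with $z(v) = -z(u)$ for $\lambda = 0$ and $z(v) = z(u)$
otherwise. Put $\varphi(1) = 0$, and $\varphi(\sqrt{c}) = \pi$ for $c>1$. By \eqref{eq:even},
$e^{-i\varphi(\lambda_\pm)}$ equals $1$ for $\lambda = 0$ and $-1$ otherwise. Hence \eqref{eq:goal}
holds with $\gamma = -1$.
\end{proof}

\end{document}
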